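\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\lu{\mathtt{u}}\def\lt{\mathtt{t}}\def\lqq{\mathtt{q}}
\def\lm{\mathtt{m}}\def\ls{\mathtt{s}}\def\lb{\mathtt{b}}
\def\eps{\varepsilon}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}\def\cR{\mathcal{R}}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\bK{\mathbf{K}}\def\hH{\widehat{H}}\def\bH{\overline{H}}
\def\dgr{d_{\mathrm{gr}}}\def\dpol{d_{\mathrm{pol}}}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Scaling limits of nearly flat transversal structures]{On the scaling limits of nearly flat transversal structures: from the round sphere to the square}
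\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that random transversal structures with $n$ inner vertices and a large weight $v$ per quadrangular face have deterministic scaling limits, which we determine throughout the range $v\geq(\log n)^{200}$. For $v=o(n)$, the surface obtained by gluing unit squares and triangles along the map, rescaled by $\sqrt n$, converges to the round sphere in the Gromov--Hausdorff--Prokhorov sense. For $v$ proportional to $n$, the limit is the compactified plane with a metric proportional to $|dz|/(\cosh x+\cosh y-b)$, for some $b<2$. For $v/n\to\infty$, it is a flat square whose boundary is collapsed to a point. We also obtain the limit of the graph distance in each regime.
\end{abstract}

\maketitle

\section{Introduction}

The known scaling limits of random planar maps are typically random and fractal. Uniform quadrangulations converge to the Brownian sphere~\cite{LG,Mi}, and maps carrying a critical statistical model are related to Liouville quantum gravity with a parameter $\gamma\in(0,2]$ (see~\cite{DMS}, and the recent preprint~\cite{OA} for metric convergence of Fortuin--Kasteleyn maps). Smooth geometry is expected to reappear as $\gamma\to0$, i.e., as the central charge tends to $-\infty$. This \emph{semiclassical limit} has been studied in the continuum~\cite{LRV,FT,DHTY}. On the discrete side, the question of how a random lattice turns into a regular one goes back at least to Kazakov, Staudacher and Wynter~\cite{KSW1,KSW2}, who penalized the curvature of quadrangulations and found pure gravity at every finite penalty. Random disks that are exactly flat are considered in~\cite{Bu,Ang}.

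Another model for this crossover was proposed by Fusy, Narmanli and Schaeffer~\cite{FNS}. They consider \emph{transversal structures}~\cite{He,Fu}, the decorated maps dual to rectangular tilings, with a weight $v$ for each quadrangular face (a point where four tiles meet). From the bijection of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} they obtain the counting exponent for every fixed $v$, and they observe that the associated central charge tends to $-\infty$ as $v\to\infty$. Since triangles also become rare, they suggest that the model interpolates between a random lattice and the square lattice. Their results are enumerative, and leave open what these maps look like as metric spaces. We answer this question when $v$ grows with the size of the map, at least polylogarithmically.

\medskip

\noindent{\bf Overview of the results.}
Our main result, Theorem~\ref{theo:main}, is stated in Section~\ref{sec:model}. If $v\geq(\log n)^{200}$ and $v/n\to a^2\in[0,\infty]$, then the map rescaled by $\sqrt n$ converges to an explicit surface $\Sigma_a$. The surface $\Sigma_0$ is the \emph{round sphere}. Thus, in a wide range of weights, almost all faces are squares, but entropy arranges the few triangles so as to produce constant positive curvature. The map only flattens when $v$ is of order $n$, through a family of positively curved surfaces that ends with the square $\Sigma_\infty$. We are not aware of an earlier model of planar maps with local weights whose scaling limit is proved to be the round sphere. The case of fixed $v$ is not treated here.

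Section~\ref{sec:model} also recasts the encoding of~\cite{FNS,KMSW} as a word on six letters, and reduces the theorem to two statements. The first, proved in Section~\ref{sec:dist}, is deterministic: distances converge provided that, at every scale, opposite sides of combinatorial rectangles have nearly equal lengths. The second is that the random word has this property. The estimates for walks in a fixed cone used in~\cite{FNS} do not apply, because the angle of the cone tends to $0$. Instead, in Section~\ref{sec:tilt} we solve exactly a model of walks confined to a strip, and use it to compare the random word with explicit Markov chains. The property is then established in Section~\ref{sec:reg}, by martingale estimates for $a<\infty$ and by a counting argument for $a=\infty$.

\section{Transversal structures and their limit surfaces}\label{sec:model}

We define the model in Section~\ref{sec:def} and state the main theorem in Section~\ref{sec:limit}. The encoding is given in Section~\ref{sec:sweep}, and the reduction in Section~\ref{sec:lines}.

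\subsection{Weighted transversal structures}\label{sec:def}

Consider a simple planar map whose outer face is bounded by a $4$-cycle $W,N,E,S$, in clockwise order. It becomes a \emph{transversal structure} when each inner edge receives a direction and a color, red or blue, in such a way that:
\begin{itemize}
\item[(T1):] inner edges at $W$ (resp.\ $S$) are blue (resp.\ red) and outgoing, and inner edges at $E$ (resp.\ $N$) are blue (resp.\ red) and ingoing;
\item[(T2):] turning clockwise around an inner vertex, one meets outgoing red, outgoing blue, ingoing red and ingoing blue edges, in four non-empty intervals.
\end{itemize}
Inner faces are then triangles or quadrangles, and opposite sides of a quadrangle have the same color and parallel directions~\cite[Section~2.4]{FNS}. With $n$ inner vertices and $\Delta$ triangles, there are $n+1-\Delta/2$ inner quadrangles.

Let $M_n$ be a random transversal structure with $n$ inner vertices (the map is random as well), drawn with weight $v=v_n$ per inner quadrangle. We give its vertex set the uniform probability measure and one of two distances. The first is the graph distance $\dgr$. The second is the \emph{polyhedral distance} $\dpol$, the length metric of the closed surface in which every face is a regular polygon with unit sides.

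\subsection{The limit surfaces}\label{sec:limit}

For $0<a<\infty$ let $\varphi_a(x)=(2\cosh(ax)-2)/a^2$, and let $\varphi_0(x)=x^2$. For $0\leq a<\infty$ and $\xi=(\xi_1,\xi_2)\in\RR^2$ we put
\[
\sigma(\xi)=c_a+\varphi_a(\xi_1)+\varphi_a(\xi_2),\qquad\text{where $c_a>0$ is determined by }\int_{\RR^2}\sigma^{-2}=1.
\]
The constant $c_a$ is continuous in $a$, and $c_0=\pi$. Let $\|\cdot\|$ be the $\ell^1$ or the $\ell^2$ norm. We denote by $\Sigma_a$ the space $\RR^2\cup\{\infty\}$ with length element $\|d\xi\|/\sigma(\xi)$ and measure $\sigma^{-2}d\xi_1d\xi_2$. We denote by $\Sigma_\infty$ the square $[0,1]^2$, with the norm $\|\cdot\|$ and Lebesgue measure, whose boundary is identified to a single point $\infty$.

\begin{theorem}\label{theo:main}
Assume that $v_n\geq(\log n)^{200}$ and $v_n/n\to a^2\in[0,\infty]$. Then, in probability for the Gromov--Hausdorff--Prokhorov topology,
\[
(M_n,\ \dpol/\sqrt n)\longrightarrow(\Sigma_a,\ell^2)\qquad\text{and}\qquad(M_n,\ \dgr/\sqrt n)\longrightarrow(\Sigma_a,\ell^1).
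\]
\end{theorem}

Since $|d\xi|/(\pi+|\xi|^2)$ is the round metric of area $1$ in stereographic coordinates, we obtain:

\begin{corollary}
If $(\log n)^{200}\leq v_n=o(n)$, then $(M_n,\sqrt{4\pi/n}\,\dpol)$ converges in probability to the unit sphere of $\RR^3$, with its geodesic distance and uniform measure. In particular the polyhedral diameter of $M_n$ is $(\frac12+o(1))\sqrt{\pi n}$ in probability.
\end{corollary}

\begin{remark}
The Gaussian curvature of $(\Sigma_a,\ell^2)$ at $\xi$ is
\[
4c_a+a^2c_a\big(\varphi_a(\xi_1)+\varphi_a(\xi_2)\big)+2a^2\varphi_a(\xi_1)\varphi_a(\xi_2).
\]
It is positive, and constant only for $a=0$. The collapse of the boundary in $\Sigma_\infty$ already occurs for the regular grid, where every boundary vertex is adjacent to an outer vertex.\hfill$\triangle$
\end{remark}

\begin{remark}
The sphere has a physical explanation, which plays no role in the proof. A triangle is a dislocation of the square lattice, and a density of dislocations bends the lattice lines~\cite{Nye} (see~\cite{KM} for deterministic limits of this kind). A crystal with free dislocations is like a hexatic membrane, whose effective energy is a Liouville action~\cite{DGP}, and this action favors constant curvature.\hfill$\triangle$
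\end{remark}

We will work in other coordinates. For $a<\infty$, let $t$ be the measure of $(\xi_1,\infty)\times\RR$, let $y$ be the length of $\{\xi_1\}\times(-\infty,\xi_2)$, and let $\bH(t)$ be the length of $\{\xi_1\}\times\RR$. The function $\bH$ is unimodal and tends to $0$ at $0$ and $1$. This identifies $\Sigma_a\setminus\{\infty\}$ with
\[
\Omega=\{(t,y):\ 0<t<1,\ 0<y<\bH(t)\}.
\]
The length element becomes $\|(f\,dt,\ dy-g\,dt)\|$ and the measure becomes $f\,dt\,dy$, where $1/f=\sigma\int_\RR\sigma^{-2}d\xi_2$. By differentiation,
\begin{equation}\label{eq:fg}
\partial_yf=-\varphi_a'(\xi_2)f,\qquad\int_0^{\bH(t)}f\,dy=1,\qquad g(t,y)=\varphi_a'(\xi_1)\int_0^yf(t,y')\,dy'.
\end{equation}
For $a=\infty$ the same description of lengths and measure holds with $\bH=1$, $f=1$, $g=0$.

\subsection{Encoding by words}\label{sec:sweep}

We color the outer edges red and build the structure from left to right. The \emph{front} is a directed path from $S$ to $N$ with a marked edge. Initially it is $SWN$, with $SW$ marked. The \emph{mode} is $\uparrow$ if the marked edge is red, and $\downarrow$ if it is blue. Let $xx'$ be the marked edge, $x^-$ the vertex before $x$, and $o$ a new vertex. The \emph{sites} are the vertices of the front other than $S$, $N$ and, in mode $\downarrow$, $x$. They are numbered $1,\ldots,H$ starting from $S$, and $X$ of them precede the marked edge. There are six operations.
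\begin{center}
\begin{tabular}{c|c|l|c|c|c}
letter&mode&effect on the front&$\nabla X$&$\nabla H$&weight\\\hline
$\lu$&$\uparrow$ to $\uparrow$&the mark moves to the next edge&$1$&$0$&$1-\eps$\\
$\lt$&$\uparrow$ to $\downarrow$&$xx'$ becomes $xox'$&$-1$&$0$&$\eps$\\
$\lqq$&$\downarrow$ to $\downarrow$&$x^-xx'$ becomes $x^-ox'$&$-1$&$0$&$1-3\eps$\\
$\lm$&$\downarrow$ to $\downarrow$&$x^-xx'$ becomes $x^-x'$&$-1$&$-1$&$\eps$\\
$\ls$&$\downarrow$ to $\downarrow$&$xx'$ becomes $xox'$&$0$&$1$&$\eps$\\
$\lb$&$\downarrow$ to $\uparrow$&$x^-xx'$ becomes $x^-x'$&$0$&$0$&$\eps$
\end{tabular}
\end{center}
Here $\nabla$ denotes the increment. The first new edge is the marked one, and $ox'$ is always red. The old and new subpaths enclose a new face, a quadrangle for $\lqq$ and a triangle for $\lt,\lm,\ls,\lb$. We call $\lt,\lqq,\lm$ \emph{pops}, and a factor in $\lt\{\lqq,\lm,\ls\}^*\lb$ a \emph{descent}. A word is \emph{valid} if it respects the modes, starts from $(X,H)=(0,1)$, keeps $0\leq X\leq H$, and ends with its $(n+2)$th letter $\lu$ at $(X,H)=(1,1)$.

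\begin{proposition}[\cite{KMSW,FNS}]
This construction is a bijection from valid words to transversal structures with $n$ inner vertices.
\end{proposition}

This is the bijection of~\cite[Section~2.4]{FNS}, applied with the paths $SWN$ and $SEN$ added to the red map as in~\cite[Section~3.3]{FNS}, and written as the face-by-face gluing of~\cite{KMSW}. The quadrant walk is $(X,H-X)$. A letter $\lu$ is a SE step, and a descent is a face of the red map, with its blue edges listed from top to bottom.

A valid word has $n+1$ pops and at most $3n+4$ letters. We define $\eps\in(0,1/3)$, $L$ and $a_n$ by
\[
v=(1-3\eps)/\eps^2,\qquad L=1/\eps,\qquad a_n=L/\sqrt n,
\]
so that $L\geq(\log n)^{100}$ and $a_n\to a$. Let $P(w)$ be the product of the weights of the letters of $w$. If $w$ is valid and has $k$ letters $\lqq$, then $P(w)=(1-\eps)^{n+2}\eps^{2n+2}v^k$. Hence the word of $M_n$ has law
\[
\PP_n(w)=P(w)/Z,\qquad Z=\sum_{w\text{ valid}}P(w).
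\]

\subsection{Lines, boxes and regular words}\label{sec:lines}

We write $X_j,H_j$ for the values after $j$ letters, and $nt_j$ for the number of letters $\lu$ among these. \emph{Step} $j$ leads from time $j$ to time $j+1$. A \emph{point} is a pair $z=(j,y)$ with $1\leq y\leq H_j$. It represents the $y$th site at time $j$, and its \emph{position} is $\hat z=(t_j,y/\sqrt n)$. The position of step $j$ is $(t_j,X_j/\sqrt n)$. The mark passes over each inner vertex by exactly one letter $\lu$. The position of the vertex is that of the point representing it just afterwards.

The \emph{line} issued from $(j,y)$ is the sequence given by $y_j=y$ and
\[
y_{i+1}=y_i+(H_{i+1}-H_i)\mathbf 1_{X_i<y_i}.
\]
The vertex represented by $(i,y_i)$ changes exactly when step $i$ is a pop with $X_i=y_i$, and it then moves along a blue edge. Thus a line is a directed blue path. Lines may merge but do not cross. (They are analogous to the coalescent walks of~\cite{BM}.)

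A \emph{curve} on a time interval $[j,k]$ is either a constant integer sequence, or a line shifted by a nonnegative integer. Its \emph{length} $\len(y)$ is the number of pops at steps $i\in[j,k)$ with $X_i=y_i$. These pops alternate with the letters $\lu$ that bring $X$ onto the curve. For curves $y\leq y'$, we let $\cR(y,y')$ be the set of steps $i\in[j,k)$ with $y_i\leq X_i<y_i'$.

A \emph{box} consists of two lines $y\leq y'$ on an interval $[j,k]$. Its four \emph{sides} are the two lines and the parts of the fronts at times $j$ and $k$ between them. Its \emph{faces} are those created by the steps of $\cR(y,y')$. The face created at step $i$ lies between the lines through the sites $X_i$ and $X_i+1$. Hence the faces of a box are those enclosed by its sides, and together with the sides they form a simply connected complex.

The \emph{widths} of a box are $\len(y)$ and $\len(y')$, and its \emph{heights} are the numbers $y_i'-y_i$. The height changes by $\nabla H$ at steps of $\cR(y,y')$, and is unchanged at other steps. The box has \emph{size at most $r$} if at least one width and at least one height are at most $r$. Its \emph{defect} is $|\len(y')-\len(y)|$ plus the difference between its largest and smallest heights.

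Widths are controlled by the following discrete form of Tanaka's formula. For a letter and $\vartheta\in\{0,\eps\}$, let $\zeta^\vartheta=\vartheta\,\nabla X+(1-2\vartheta)(\mathbf 1_\lb-\mathbf 1_\lt)$. We write $\zeta_i^\vartheta$ for its value at step $i$.

\begin{lemma}\label{lem:tanaka}
For curves $y\leq y'$ on $[j,k]$,
\[
(1-\vartheta)\big(\len(y')-\len(y)\big)=\sum_{i\in\cR(y,y')}\zeta_i^\vartheta+O\big(1+\vartheta\max_i(y_i'-y_i)\big).
\]
In particular, a box with $\Gamma$ triangles has defect $O(\Gamma+1)$.
\end{lemma}
\begin{proof}
Let $U_i=\mathbf 1_{X_i\geq y_i}\big(\vartheta(X_i-y_i)-(1-2\vartheta)\mathbf 1_{\text{mode }\downarrow}\big)$. If $X_i<y_i$, then $U_{i+1}=U_i=0$. Otherwise $U_{i+1}-U_i=\zeta_i^\vartheta$, except at the steps counted by $\len(y)$, where $U_{i+1}-U_i=\zeta_i^\vartheta+1-\vartheta$. We sum over $i$ and take the difference with the same identity for $y'$. The last statement follows from the case $\vartheta=0$.
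\end{proof}

We say that a line or a box \emph{lies in} $\cC\subset\Omega$ if the positions of all its points do. A sequence $(w_n)$ of valid words is \emph{regular} if there are $\delta=\delta(n)\to0$ and integers $r_0=r_0(n)=o(\sqrt n)$, with $\delta r_0\geq1$ and $\delta\log(\sqrt n/r_0)\to0$, such that the following hold.
\begin{itemize}
\item[(R1):] $H_j/\sqrt n-\bH(t_j)\to0$, uniformly for $t_j$ in compact subsets of $(0,1)$.
\item[(R2):] The empirical distribution of the positions of inner vertices converges weakly to $f\,dt\,dy$. For each $\rho>0$ there is a compact $\cC\subset\Omega$ such that, for large $n$, all inner vertices with position outside $\cC$ are within graph distance $\rho\sqrt n$ of $S$.
\item[(R3):] Uniformly over lines $y$ on intervals $[j,k]$ that lie in a given compact subset of $\Omega$,
\[
\frac{\len(y)}{\sqrt n}=\int f\,dt+o(1),\qquad\frac{y_k-y_j}{\sqrt n}=\int g\,dt+o(1),
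\]
where the integrals are taken along the positions of the line.
\item[(R4):] For each compact $\cC\subset\Omega$ there are $c,C>0$ such that, for large $n$ and $r_0\leq r\leq c\sqrt n$, every box of size at most $r$ lying in $\cC$ has defect at most $C(\delta+r/\sqrt n)r$, and has at most $C\delta r^2/r_0$ triangles.
\end{itemize}
Theorem~\ref{theo:main} follows from the next two propositions, by considering for each $n$ the word of $\mathcal G_n$ whose map is farthest from $\Sigma_a$.

\begin{proposition}\label{prop:det}
Along any regular sequence, the two convergences of Theorem~\ref{theo:main} hold.
\end{proposition}

\begin{proposition}\label{prop:prob}
Under the assumptions of Theorem~\ref{theo:main}, there are sets $\mathcal G_n$ of valid words with $\PP_n(\mathcal G_n)\to1$ such that every sequence $w_n\in\mathcal G_n$ is regular.
\end{proposition}

\section{From regular words to distances}\label{sec:dist}

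In this section we prove Proposition~\ref{prop:det}. We first compute distances at scale $r_0$, and then go up one dyadic scale at a time, in the spirit of Reifenberg's method (see~\cite[Appendix~1]{CC}).

We fix a regular sequence, and let $(d,\|\cdot\|)$ be either $(\dgr,\ell^1)$ or $(\dpol,\ell^2)$. We write $d_\Sigma$ for the corresponding distance on $\Sigma_a$. Each statement involves an arbitrary compact set $\cC\subset\Omega$, on which the constants $c,C$ may depend. It holds for large $n$, with uniform error terms.

\subsection{Displacements}

For points $z=(j,y)$ and $z'=(k,y')$ with $j\leq k$, consider the line issued from $z$ on $[j,k]$, and put
\[
D(z,z')=\big(\len(y),\ y'-y_k\big),\qquad D(z',z)=-D(z,z').
\]
Following the line and then the front gives a path from $z$ to $z'$, which we call their \emph{hook}. Hence
\begin{equation}\label{eq:hook}
d(z,z')\leq\|D(z,z')\|_1+1.
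\end{equation}

\begin{lemma}\label{lem:macro}
Let $\hat z\in\cC$, and assume $|\hat z'-\hat z|\leq c$ or $\|D(z,z')\|\leq c\sqrt n$. Then
\[
|\hat z'-\hat z|\leq C\frac{\|D(z,z')\|}{\sqrt n}+o(1),\qquad\frac{\|D(z,z')\|}{\sqrt n}=d_\Sigma(\hat z,\hat z')+O(|\hat z'-\hat z|^2)+o(1).
\]
\end{lemma}
\begin{proof}
In each case, one end of the line of the hook has position within $c$ of $\hat z$. We follow the line from this end, as long as it stays in a fixed compact neighborhood of $\cC$. By (R3), when $t$ varies by $\theta$ the position moves by $O(\theta)+o(1)$, and the length is at least $(\theta\min f-o(1))\sqrt n$. So for $c$ small the line never leaves the neighborhood, and the first bound follows. Writing $\hat z'-\hat z=(\theta,\theta')$, (R3) also gives
\[
D(z,z')/\sqrt n=\big(f(\hat z)\theta,\ \theta'-g(\hat z)\theta\big)+O(|\hat z'-\hat z|^2)+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:add}
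Let $\hat z\in\cC$ and $r_0\leq r\leq c\sqrt n$. If $D(z,z')$ and $D(z',z'')$ have norm at most $r$, then
\[
\|D(z,z')+D(z',z'')-D(z,z'')\|\leq C(\delta+r/\sqrt n)r.
\]
\end{lemma}
\begin{proof}
The left side is symmetric in the three points. We may thus order them by time, knowing only that two of the three displacements have norm at most $r$. Consider the box formed by the lines issued from $z$ and $z'$, between the times of $z'$ and $z''$. Up to signs, the coordinates of our vector are the difference of its widths and the difference of its initial and final heights. One of the widths is at most $r$. Either the initial height is at most $r$, or the final one is at most $2r$. By the previous proof the box lies in a compact neighborhood of $\cC$, so (R4) applies.
\end{proof}

\subsection{The smallest scale}

\begin{lemma}\label{lem:base}
Let $\hat z\in\cC$.
\begin{itemize}
\item[(i)] The vertices $S,N$ are at distance more than $10r_0$ from $z$, and every point $z'$ with $d(z,z')\leq10r_0$ satisfies $\|D(z,z')\|\leq d(z,z')+o(r_0)$.
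\item[(ii)] If $\|D(z,z')\|\leq10r_0$, then $d(z,z')\leq\|D(z,z')\|+o(r_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=100r_0$, and let $j$ be the time of $z$. We first build a box around $z$. For $i\leq j$ with $t_j-t_i\leq c$, let $y^i$ be the highest line issued at time $i$ that is not above $z$ at time $j$, and let $\tilde y^i$ be the line issued one site higher. By (R3) they exist and stay near $\hat z$. The length $w_i$ of $y^i$ on $[i,j]$ is $0$ for $i=j$, and is of order $\sqrt n$ for the smallest $i$.

At time $i$, the lines $y^{i-1}$ and $\tilde y^{i-1}$ differ by at most $2$, and $y^i$ starts between them. So by (R4), $w_i<r$ implies $w_{i-1}\leq2r$. We can therefore fix $i$ with $r\leq w_i\leq2r$. Let $z_-$ be the starting point of $y^i$. By (R4) applied to $y^i$ and $\tilde y^i$, we have $D(z_-,z)=(w_i,o(r_0))$.

Let $\cB$ be the box bounded by the lines issued $r$ sites below and above $z_-$, and stopped when the line from $z_-$ has length $3r$. By (R4), it has $\Gamma=O(\delta r_0)$ triangles. Moreover, for every point $z'$ on its sides, either the first coordinate of $D(z_-,z')$ is $0$ or $3r$, or the second one is $\pm r+o(r_0)$.

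(i) Call \emph{strips} the classes of edges of $\cB$ for the equivalence relation generated by ``being opposite sides of a quadrangle of $\cB$''. A strip is \emph{spoiled} if it contains a side of a triangle of $\cB$. We assign the vector $0$ to the edges of spoiled strips, $(1,0)$ to the other blue edges, and $(0,1)$ to the other red edges. The signed sum around each face vanishes. Since $\cB$ is simply connected, these vectors are the increments of a function $F$ from the vertices of $\cB$ to $\ZZ^2$. Extended affinely, $F$ is constant on each triangle and is a coordinate projection on each square. Hence $F$ does not increase the length of paths in $\cB$, for either choice of $(d,\|\cdot\|)$.

The edges of a blue strip are created in the same descent, so a line uses at most one of them. The edges of a red strip replace one another on the front, so a front contains at most one of them. There are at most $3\Gamma$ spoiled strips. Summing along hooks thus gives
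\[
F(z'')-F(z')=D(z',z'')+O(\Gamma+1)
\]
for all points $z',z''$ of the box. Taking $z'=z_-$, we see that on the sides of $\cB$ the function $F$ differs from $F(z)$ by at least $r/2$. So a path of length at most $10r_0$ from $z$ stays in $\cB$ and avoids its sides. A vertex of $\cB$ that is not on a side is only represented by points of the box, and (i) follows.

(ii) For $\dgr$ this is~\eqref{eq:hook}. For $\dpol$ we may assume, upon enlarging $\cC$, that $z$ is the earlier point. Write $D(z,z')=(w,h)$. By~\eqref{eq:hook} we may assume $w\geq1$. Let $b=\lceil\delta^{-1/2}\rceil$ and $l=\lceil w/b\rceil$. We choose points $z=z_0,z_1,\ldots,z_l=z'$ of $\cB$ with $D(z,z_k)=(kb,\lfloor kbh/w\rfloor)$ for $k<l$. The vectors $V_k=D(z,z_k)-D(z,z_{k-1})$ satisfy $\sum_k\|V_k\|=\|D(z,z')\|+O(l)$.

Let $\Gamma_k$ be the number of triangles of $\cB$ created between the times of $z_{k-1}$ and $z_k$. If $\Gamma_k=0$, then during this period the mark crosses $\cB$ upward by letters $\lu$ and downward by letters $\lqq$, without turning back. The corresponding part of $\cB$ is a rectangle of the square lattice, except that its first and last columns may be incomplete. Hence $d(z_{k-1},z_k)\leq\|V_k\|+O(1)$. In general $D(z_{k-1},z_k)=V_k+O(\Gamma_k+1)$ by Lemma~\ref{lem:tanaka}, so~\eqref{eq:hook} gives $d(z_{k-1},z_k)\leq\|V_k\|+b+O(\Gamma_k+1)$. The total error is $O(l+b\Gamma)=o(r_0)$.
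\end{proof}

\subsection{Larger scales}

\begin{lemma}\label{lem:scales}
Let $\hat z\in\cC$. Then $S,N$ are at distance more than $c\sqrt n$ from $z$. If $r\leq c\sqrt n$ and one of $d(z,z')$, $\|D(z,z')\|$ is at most $r$, then the other is at most $(1+Cr/\sqrt n)r+o(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $\cC'\subset\Omega$ be a compact neighborhood of $\cC$. By Lemma~\ref{lem:base} we may assume that the given quantity equals $r$, with $r\geq10r_0$.

Consider first a geodesic of length $r$ from $z$ to some vertex, and let $l=\lfloor r/r_0\rfloor$. Along it we pick vertices $z=z_0,\ldots,z_l$ at successive distances at most $r/l+2$. We show by induction on $k$ that $z_0,\ldots,z_k$ are represented by points with positions in $\cC'$, and that
\begin{equation}\label{eq:chain}
\|D(z_i,z_{i'})\|\leq\big(1+o(1)+Cr/\sqrt n\big)(i'-i)\,r/l\qquad\text{for }0\leq i<i'\leq k.
\end{equation}
For $i'=i+1$ we use Lemma~\ref{lem:base}(i). In general we halve $[i,i']$ repeatedly. By Lemma~\ref{lem:add}, halving an interval of $m$ indices adds $O(\delta+mr/(l\sqrt n))$ to the first factor in~\eqref{eq:chain}, as long as this factor is at most $2$. These terms add up to $O(\delta\log l+r/\sqrt n)$, and $\delta\log l\to0$. This proves~\eqref{eq:chain}, and then $\hat z_k\in\cC'$ by Lemma~\ref{lem:macro}, if $c$ is small. The case $k=l$ bounds $D$ in terms of $d$, and shows that the geodesic does not end at $S$ or $N$.

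Conversely, consider two points whose displacement $(w,h)$, taken from the earlier one, has norm at most $r$. We insert a point whose displacement from the earlier one is $(\lfloor w/2\rfloor,\lfloor h/2\rfloor)$. It exists by (R1). By Lemma~\ref{lem:add}, the two new displacements have norm at most $\frac r2(1+C\delta+Cr/\sqrt n)$. We iterate until this bound falls below $10r_0$. The bounds decrease geometrically, so by~\eqref{eq:hook} all inserted points are at distance $O(r)$ from $z$. By the first part their positions remain in $\cC'$. The product of the error factors is at most $1+o(1)+Cr/\sqrt n$, and we conclude by applying Lemma~\ref{lem:base}(ii) to consecutive points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\iota$ send an inner vertex to its position if this lies in $\Omega$, and all other vertices to $\infty$. By (R2), the image of the uniform measure converges to the measure of $\Sigma_a$, which has full support. In particular the image of $\iota$ is asymptotically dense. It remains to prove that the distortion of $\iota$ tends to $0$.

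Fix $\rho>0$, and take $\cC$ as in (R2), so large that $\Sigma_a\setminus\cC$ is within distance $\rho$ of $\infty$. Let $\theta>0$ be small. By Lemmas~\ref{lem:macro} and~\ref{lem:scales}, if $\iota(x)\in\cC$ and one of $d(x,x')/\sqrt n$ and $d_\Sigma(\iota(x),\iota(x'))$ is at most $2\theta$, then these two numbers agree up to a factor $1+O(\theta)$ and an error $o(1)$.

By (R1) and (R2) the diameter of the map is $O(\sqrt n)$. Given any $x,x'$, we cut a geodesic between them into $O(1/\theta)$ pieces of length at most $\theta\sqrt n$, and move the cutting points to nearest vertices. The first and last of these vertices that are not mapped into $\cC$ have images at distance at most $2\rho$. The previous paragraph applies to all pieces before the first and after the last. Hence
\[
d_\Sigma(\iota(x),\iota(x'))\leq(1+C\theta)\,d(x,x')/\sqrt n+2\rho+o(1).
\]
For the reverse inequality we cut a geodesic of $\Sigma_a$ in the same way, and approximate the cutting points by images of vertices. Two vertices not mapped into $\cC$ are at distance at most $2\rho\sqrt n$, so the same argument applies. We let $n\to\infty$, then $\theta\to0$, then $\rho\to0$.
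\end{proof}

\section{Comparison with explicit Markov chains}\label{sec:tilt}

In this section $a<\infty$, so that $L=O(\sqrt n)$. We compute a Doob transform of the weights $P$ in a strip (Lemma~\ref{lem:strip}). We then let its parameters vary slowly in time, which gives a lower bound on $Z$ (Proposition~\ref{prop:lower}) and a matching upper bound on the weight of each word (Proposition~\ref{prop:upper}). We put
\[
\eta=L^{-1/10},\qquad\delta=\eta^{1/3},\qquad\cE=\eta L\log^2n.
\]
Since $\eta\leq(\log n)^{-10}$, we have $\cE=o(\delta^2L)$ and $\delta\log n\to0$. Constants may depend on $a$, and $\asymp$ denotes equality up to constant factors.

\subsection{Words confined to a strip}

For $\lambda>0$ let
\[
\Phi(p)=2\cosh p-2,\qquad h(\lambda)=\int_\RR\frac{dq}{\lambda+\Phi(q)},\qquad J(\lambda)=-h'(\lambda).
\]
The function $h$ is convex and decreasing, and $\lambda h(\lambda)$ is increasing. We have $h\asymp\lambda^{-1/2}$ for $\lambda\leq1$ and $h\asymp\lambda^{-1}\log(1+\lambda)$ for $\lambda\geq1$. Moreover $\lambda J\asymp h$ and $\lambda|J'|\leq2J$. In particular, small relative changes of $\lambda$ and of $h$ are of the same order. We define $\Lambda(K)$ by $h(\Lambda(K))=\eps K$.

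\begin{lemma}\label{lem:strip}
Let $e^{|p|}\leq\eta^{-2}$, and let $K\in[\eta L,2n]$ be an integer. There are a Markov chain $Q_{p,K}$ on the pairs $(X,\text{mode})$, which emits letters and keeps $0\leq X\leq K$, and a number
\begin{equation}\label{eq:kappa}
\kappa(p,K)=\eps\big(\Lambda(K)-\Phi(p)\big)+O\big(\eps\eta^8(\Lambda(K)+\Phi(p))\big),
\end{equation}
with the following property. If a word $w$, read from a given state in mode $\uparrow$, keeps $0\leq X\leq K$ and has $k$ letters $\lu$, then
\begin{equation}\label{eq:ratio}
\log\frac{P(w)}{Q_{p,K}(w)}=-k\,\kappa(p,K)-p\,\nabla H(w)+O\big(\log n+\eps K(e^{|p|}-1)\big).
\end{equation}
The transitions are as follows. Let $A_+=1-\eps e^p$ and $A_-=1-3\eps+\eps e^{-p}$. For some $\lambda=\Lambda(K)(1+O(\eta^8))$ and $\alpha=1+O(\eps(e^{|p|}-1+\lambda))$, the probability of changing mode at $X=x$ is
\begin{equation}\label{eq:flip}
\pi^\uparrow=\eps\alpha e^{q},\qquad\pi^\downarrow=\frac{\eps A_+}{A_-\alpha e^{q}+\eps},\qquad\text{where }\int_{-\infty}^{q}\frac{dq'}{\lambda+\Phi(q')}=\frac{x\,h(\lambda)}{K+1}.
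\end{equation}
In mode $\downarrow$, the letters $\ls$ and $\lm$ have probabilities $\eps e^p$ and $\eps e^{-p}(A_+-\pi^\downarrow)/A_-$.
\end{lemma}
\begin{proof}
For $\lambda\in[n^{-3},\eta^{-2}]$, let $\alpha$ be the positive root of $A_-\alpha^2+(2-\lambda)\eps\alpha=1$. Put $\beta=\eps\alpha$, $e^\kappa=\alpha^2A_+/(1-\eps)$ and $u=e^{|p|}-1+\lambda$. Expanding at $\alpha=1$ gives
\[
\log\alpha^2=\frac{\eps(\lambda+1-e^{-p})}{1-\eps}+O(\eps^2u^2),\qquad\kappa=\frac{\eps(\lambda-\Phi(p))}{1-\eps}+O(\eps^2u^2).
\]
Note that $\eps u^2=O(\eta^8(\lambda+\Phi(p)))$, because $(e^{|p|}-1)^2=e^{|p|}\Phi(p)$.

Consider
\[
R(\rho)=(\rho-1)^2+\lambda\rho,\qquad\Theta(\rho)=\int_0^\rho\frac{d\rho'}{R(\rho')},\qquad\psi(\rho)=\frac{\beta+A_-\alpha^2\rho}{1-\beta\rho}.
\]
Using $A_-\alpha^2=1-(2-\lambda)\beta$, one checks that
\begin{equation}\label{eq:moebius}
\frac{R(\psi(\rho))}{R(\rho)}=\frac{R(\beta)}{(1-\beta\rho)^2}=\psi'(\rho).
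\end{equation}
Hence $\Theta(\psi(\rho))=\Theta(\rho)+\Theta(\beta)$ for $0\leq\rho<1/\beta$. The substitution $\rho=e^q$ shows that $\Theta(e^q)$ is the integral in~\eqref{eq:flip}, and that $\Theta(\beta)+\Theta(1/\beta)=h(\lambda)$.

Since $\Theta(\beta)=\eps(1+O(\eta^8))$, the intermediate value theorem provides $\lambda$ with $h(\lambda)=(K+1)\Theta(\beta)$. Then $\lambda=\Lambda(K)(1+O(\eta^8))$, which proves~\eqref{eq:kappa}. The iterates $\rho_0=0$, $\rho_{x+1}=\psi(\rho_x)$ satisfy $\Theta(\rho_x)=x\Theta(\beta)$. So they increase up to $\rho_K=1/\beta$, and $\rho_x$ is the number $e^q$ of~\eqref{eq:flip}. Define
\[
\Psi(0,\uparrow)=1,\qquad\Psi(x+1,\uparrow)=\frac{1-\beta\rho_x}{\alpha^2A_+}\Psi(x,\uparrow),\qquad\Psi(x-1,\downarrow)=\alpha\rho_x\Psi(x,\uparrow)
\]
for $0\leq x\leq K$. Thus $\Psi$ vanishes at $(K+1,\uparrow)$ and at $(-1,\downarrow)$. For $x<K$, the recurrence for $\rho_x$ reads $A_+\Psi(x,\downarrow)=(A_-\alpha\rho_x+\eps)\Psi(x,\uparrow)$. We multiply the weight of each letter by
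\[
e^{\kappa\mathbf 1_\lu+p\nabla H}\ \Psi(\text{new state})/\Psi(\text{old state}).
\]
The new weights sum to $1$ in each state, and they are the announced transition probabilities.

To get~\eqref{eq:ratio} it remains to bound $\log\Psi$. By~\eqref{eq:moebius}, $\Psi(x,\uparrow)=r^xR(\rho_x)^{-1/2}$, where $r=\sqrt{R(\beta)}/(\alpha^2A_+)=1+O(\eps u)$. The numbers $R(\rho_x)$, and $\rho_x$ for $x\geq1$, lie between $n^{-C}$ and $n^C$. Hence $|\log\Psi|=O(\log n+\eps Ku)$. Finally $\eps K\lambda=O(\lambda h(\lambda))=O(\log n)$.
\end{proof}

\subsection{The time profile}\label{sec:profile}

Let $T=n/L^2=a_n^{-2}$ and $\mu=a_n^2c_{a_n}\asymp1/T$. The substitution $(p,q)=a_n\xi$ gives
\[
\int_\RR J(\mu+\Phi(p))\,dp=T.
\]
We choose a subdivision $\log(1/\eta)=p_0>p_1>\cdots>p_B=-p_0$, and write
\[
\lambda_i=\mu+\Phi(p_i),\quad h_i=h(\lambda_i),\quad J_i=J(\lambda_i),\quad\omega_i=\min(1,\sqrt{\lambda_i}),\quad s_i=p_{i-1}-p_i.
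\]
For $p=p_i+O(\omega_i)$ we have
\begin{equation}\label{eq:Phi}
\Phi(p)=O(\lambda_i),\qquad e^{|p|}-1\leq|\Phi'(p)|=O(\lambda_i/\omega_i),\qquad\Phi''(p)\asymp\lambda_i/\omega_i^2.
\end{equation}
We can therefore require $s_i\asymp\eta\omega_i$. Then $\mu+\Phi$, and the corresponding values of $h$ and $J$, vary by factors $1+O(\eta)$ on each interval. The estimates on $h$ give
\begin{gather}
B=O(\eta^{-1}\log n),\qquad h_0=h_B\asymp\eta\log(1/\eta),\qquad h_i\lambda_i/\omega_i=O(\log n),\notag\\
c\eta^2\leq h_is_i\leq C\eta,\qquad\sum_ih_is_i=O(\log(2+T)),\notag\\
h_i-h_{i-1}=J_is_i\Phi'(p_i)+O(\eta^2h_i)=O(\eta h_i).\label{eq:dh}
\end{gather}
Since $\sum_iJ_is_i=T(1+O(\eta))$, we can fix integers $0=k_0<\cdots<k_B=n+2$ with
\[
\ell_i:=k_i-k_{i-1}=L^2J_is_i(1+O(\eta)).
\]
We call $[k_{i-1},k_i]$ the $i$th \emph{block}. By the same substitution, for $k$ in the $i$th block and $t=k/n$,
\begin{equation}\label{eq:profile}
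Lh_i/\sqrt n=\bH(t)+o(1),\qquad p_i/a_n=\xi_1+o(1),\qquad\lambda_i/a_n^2=c_a+\varphi_a(\xi_1)+o(1),
\end{equation}
where $\xi_1$ corresponds to $t$ as in Section~\ref{sec:limit}. These hold locally uniformly for $t\in(0,1)$. By unimodality, the first one holds uniformly in $k$ (with $\bH=0$ outside $(0,1)$). Finally we put
\[
\cI=\sum_{i=1}^B(h_i+\mu J_i)s_i.
\]

\subsection{A lower bound on the total weight}

\begin{proposition}\label{prop:lower}
We have $Z\geq\exp(-L\cI-O(\cE))$.
\end{proposition}
\begin{proof}
We build valid words in stages, steering $H$ along the values $Lh_i$. Let $H_*=\lfloor Lh_0\rfloor$, and let $K_i=\lfloor(1-C_1\eta)Lh_i\rfloor$ for a large constant $C_1$. In this proof we decrease $k_B$ by $3H_*$, which does not affect the estimate on $\ell_B$. We begin with the word $\lu\,\lt\,\ls^{H_*-1}\lb$, of weight $e^{-O(\cE)}$.

Stage $i$ starts in mode $\uparrow$, after $k_{i-1}+O(\eta\ell_i)$ letters $\lu$, with $X\leq K_i$ and $H=Lh_{i-1}(1+O(\eta^2))$. Let $\ell=\ell_i(1+O(\eta))$ be the number of letters $\lu$ needed to reach $k_i$, and define $p$ by $\eps\ell\,\Phi'(p)=Lh_i-H$. By~\eqref{eq:Phi} and~\eqref{eq:dh}, $p=p_i+O(\eta\omega_i)$. We run $Q_{p,K_i}$ until its $\ell$th letter $\lu$. We claim that with probability at least $1/2$:
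\begin{itemize}
\item[(a)] for all $l\leq\ell$, the increment of $H$ up to the $l$th letter $\lu$ is within $\eta^2Lh_i$ of $\eps l\Phi'(p)$;
\item[(b)] if $i<B$, then $X\leq K_{i+1}$ just after the $l$th letter $\lu$, for some $l\in[\ell-\eta\ell_i,\ell]$.
\end{itemize}
For (a), we compare $Q_{p,K_i}$ with $Q_{p+\theta,K_i}$, where $\theta=\pm\eta^2\omega_i$. By~\eqref{eq:kappa} and~\eqref{eq:ratio}, on words ending with their $l$th letter $\lu$ the logarithm of their ratio is
\[
-\theta\big(\nabla H-\eps l\Phi'(p)\big)+O(\eta^5\omega_iLh_i+\eta^9L+\log n).
\]
As $\omega_ih_i\geq c\eta$, (a) fails with probability at most $2\ell\exp(-c\eta^5L)$.

If (b) fails, then $X$ stays in $[K_i-K',K_i]$, with $K'=\lfloor K_i/2\rfloor$, during the last $\lfloor\eta\ell_i\rfloor$ letters $\lu$. On this part we compare $Q_{p,K_i}$ with a translate of $Q_{p,K'}$. We have $\Lambda(K')\geq2\Lambda(K_i)$, since $\lambda h(\lambda)$ increases. So the probability is at most $\exp(-c\,\eps\eta\ell_i\lambda_i+O(\log n))\leq\exp(-c'\eta^3L)$. The claim is proved.

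We stop the stage at the first $l$ as in (b), or at $l=\ell$ if $i=B$, and we keep the words that satisfy (a) up to then. If $C_1$ is large, then $X\leq K_i\leq H$ after each letter $\lu$, and hence $X\leq H$ throughout. At the end, $|H-Lh_i|\leq\eta^2Lh_i+\eps\eta\ell_i|\Phi'(p)|=O(\eta^2Lh_i)$. The constant here only depends on that of the bound $\eps\ell\,\Phi'(p)=O(\eta Lh_i)$, so it does not grow with $i$. Thus the next stage can start.

The words kept have total $Q_{p,K_i}$-probability at least $1/2$. By~\eqref{eq:kappa} and~\eqref{eq:ratio}, their total $P$-weight is at least
\[
\exp\big(-L\mu J_is_i-Lp_i(h_i-h_{i-1})-O(\eta Lh_is_i\log n+\log n)\big).
\]
The errors add up to $O(\cE)$, and summation by parts gives $\sum_ip_i(h_i-h_{i-1})\leq\sum_is_ih_{i-1}$.

After stage $B$ we have $H\leq2H_*$, and $3H_*$ letters $\lu$ remain to be written. We finish with $\lu^{H-X}\lt\,\lm^{H-1}\lb\,\lu\,(\lt\lb\lu)^r$ for the appropriate $r\geq0$, which has weight $e^{-O(\cE)}$. The resulting words are valid. They are distinct, because each stage ends at a stopping time.
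\end{proof}

\subsection{An upper bound on the weight of a word}

For a valid word $w$, let $\hH_k$ be the value of $H$ after the $k$th letter $\lu$, with $\hH_0=1$. Let $m_i$ be the first index at which $\hH$ reaches its maximum over the $i$th block, and let now $K_i=\max(\hH_{m_i},\lceil\eta L\rceil)$. We call $\bK=(K_i,m_i)_{i\leq B}$ the \emph{label} of $w$. There are $n^{O(B)}=e^{O(\cE)}$ labels.

To a label we associate a chain $Q_\bK$. After its $k$th letter $\lu$, with $k_{i-1}\leq k<k_i$, it follows $Q_{p(k),K_i}$ up to and including the next letter $\lu$. Here $p(k)=p_{i-1}$ for $k<m_i$, and $p(k)=p_i$ for $k\geq m_i$. The chain is stopped if $X>K_i$ at the start of the $i$th block. Since $X$ only increases at letters $\lu$, a valid word with label $\bK$ satisfies $X\leq K_i$ throughout the $i$th block.

\begin{proposition}\label{prop:upper}
Every valid word $w$ with label $\bK$ satisfies $\PP_n(w)\leq e^{O(\cE)}Q_\bK(w)$. Moreover, with $\PP_n$-probability tending to $1$,
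\begin{equation}\label{eq:H}
|\hH_k-Lh_i|\leq C\delta\sqrt n\qquad\text{for all $i$ and all $k$ in the $i$th block.}
\end{equation}
\end{proposition}
\begin{proof}
We apply~\eqref{eq:ratio} to each of the at most $2B$ factors of $w$ on which the parameters are constant. In the $i$th block the error is $O(\log n+\eta s_iK_i)$, by~\eqref{eq:Phi}. The terms $\kappa$ contribute
\[
-LJ_is_i\big(\Lambda(K_i)-\Phi(p_i)+O(\eta\Lambda(K_i)+\eta\lambda_i)\big).
\]
Since $p(k)$ only changes at the indices $m_i$, summation by parts gives
\[
\sum_kp(k)(\hH_{k+1}-\hH_k)=\sum_is_i\hH_{m_i}-2p_0=\sum_is_iK_i+O(\cE).
\]
Altogether,
\[
\log\frac{P(w)}{Q_\bK(w)}\leq-L\sum_is_i\Big((1-C\eta)\big(J_i\Lambda(K_i)+\eps K_i\big)-J_i\Phi(p_i)\Big)+O(\cE).
\]
By convexity of $h$, we have $\eps K_i=h(\Lambda(K_i))\geq h_i-J_i(\Lambda(K_i)-\lambda_i)$. So the right side is at most $-L\cI+O(\cE)$, whatever the label. With Proposition~\ref{prop:lower}, this proves the first statement.

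Now fix $k$ in the $i$th block and $\theta=\pm\delta\sqrt\mu$, so that $|\theta|\leq\min_{i'}\omega_{i'}$. We repeat the computation with $p(l)$ replaced by $p(l)+\theta$ for $l<k$. The upper bound acquires the additional terms
\[
-\theta(\hH_k-1)+\eps\sum_{l<k}\big(\Phi(p(l)+\theta)-\Phi(p(l))\big)=-\theta(\hH_k-Lh_i)+O(\cE+\theta^2LT).
\]
Here we have used~\eqref{eq:dh} for the first order in $\theta$, and $\sum_{i'}J_{i'}s_{i'}\Phi''(p_{i'})=O(T)$ for the second. Summing over words and labels, we find that the $\PP_n$-expectation of $\exp(\theta(\hH_k-Lh_i))$ is at most $\exp(O(\delta^2L))$. As $|\theta|\asymp\delta L/\sqrt n$, Markov's inequality and a union bound over $k$ give~\eqref{eq:H}.
\end{proof}

\section{Regularity of the random word}\label{sec:reg}

We now prove Proposition~\ref{prop:prob}, for $a<\infty$ in Section~\ref{sec:finite} and for $a=\infty$ in Section~\ref{sec:infinite}.

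\subsection{The curved regimes}\label{sec:finite}

We keep the notation of Section~\ref{sec:tilt}, and take $r_0=\lceil\delta L\rceil$. Let $F$ be one of three functions of a letter: $\zeta=\zeta^\eps$, $\nabla H$, or the indicator of creating a triangle. Given a word with label $\bK$, let $F_i$ be the value at step $i$. Let $\overline F_i$ and $V_i$ be the expectations of $F_i$ and $F_i^2$ under $Q_\bK$, given the previous letters.

\begin{lemma}
With $\PP_n$-probability tending to $1$,
\begin{equation}\label{eq:mart}
\Big|\sum_{i\in\cR(y,y')}(F_i-\overline F_i)\Big|\leq\theta\sum_{i\in\cR(y,y')}V_i+\frac{\delta^2L}{\theta}
\end{equation}
holds for the three functions $F$, all time intervals, all curves $y\leq y'$ starting in $[0,2n]$, and all $\theta\in[1/n,1]$ that are powers of $1/2$.
\end{lemma}
\begin{proof}
A curve is specified by at most three integers of size $O(n)$, so there are $n^{O(1)}$ choices. For each choice, whether $i\in\cR(y,y')$ is determined by the letters before step $i$. We have $|F|\leq1$, and $e^x\leq1+x+x^2$ for $|x|\leq1$. Hence the exponential of the partial sums of $\pm\theta(F_i-\overline F_i)-\theta^2V_i$ over $\cR(y,y')$ is a $Q_\bK$-supermartingale. So~\eqref{eq:mart} fails with $Q_\bK$-probability at most $n^{O(1)}e^{-\delta^2L}$. We conclude by Proposition~\ref{prop:upper}, summing over labels and using $\cE=o(\delta^2L)$.
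\end{proof}

Let $\mathcal G_n$ be the set of valid words satisfying~\eqref{eq:H} and~\eqref{eq:mart}, and fix a sequence $w_n\in\mathcal G_n$. By~\eqref{eq:profile}, $\hH_k/\sqrt n-\bH(k/n)\to0$ uniformly, and in particular $X=O(\sqrt n)$. The point $(j,X_j)$ is at graph distance at most $\min(X_j,H_j-X_j)+O(1)$ from $S$. This gives the second half of (R2).

For the other conditions we fix $\tau>0$ and only consider steps with $t_i\in[\tau,1-\tau]$. By~\eqref{eq:profile} and~\eqref{eq:H}, the parameters of Lemma~\ref{lem:strip} at such a step satisfy $p/a_n=\xi_1+o(1)$ and $\lambda/a_n^2=c_a+\varphi_a(\xi_1)+o(1)$. Let $\pi_i$ be the probability of changing mode at step $i$, and let $e_i=|\pi_i-\eps|$. Since $\eps a_n=1/\sqrt n$, the transition probabilities give $V_i=O(\eps+e_i)$ and
\begin{equation}\label{eq:drift}
\begin{array}{lll}
\text{mode }\uparrow:&\overline\zeta_i=\eps-\pi_i,&\overline{\nabla H}_i=0,\\[3pt]
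\text{mode }\downarrow:&\overline\zeta_i=(1-\eps)(\pi_i-\eps)+O(\eps/\sqrt n),&\overline{\nabla H}_i=\dfrac{\varphi_a'(\xi_1)+o(1)}{\sqrt n}+O(\eps e_i).
\end{array}
\end{equation}
Suppose that the position of the step lies in a compact subset of $\Omega$, with coordinates $\xi$. Then $q/a_n=\xi_2+o(1)$ in~\eqref{eq:flip}, so that
\begin{equation}\label{eq:pi}
\sqrt n\,(\pi_i-\eps)=(e^{\pm a\xi_2}-1)/a+o(1),
\end{equation}
with sign $+$ in mode $\uparrow$ and $-$ in mode $\downarrow$. (For $a=0$ the main term is $\pm\xi_2$.) Note also that $\pi^\uparrow$ increases and $\pi^\downarrow$ decreases with $X$.

\begin{claim}\label{claim:e}
We have $\sum_ie_i=O(\sqrt n)$. The left side of~\eqref{eq:mart} is uniformly $O(\delta\sqrt n)$, and $o(n)$ of the steps create a triangle.
\end{claim}
\begin{proof}
It suffices to prove the first bound on a short interval of values of $t$. There are then $c\sqrt n$ constant curves lying in a fixed compact subset of $\Omega$. Their total length is at most $n+1$, so one of them, say $y$, has length $O(\sqrt n)$. The constant curves $0$ and $1+\max X$ have length $0$. By Lemma~\ref{lem:tanaka}, the sums of $\zeta_i$ over $\{X_i\geq y\}$ and over $\{X_i<y\}$ are both $O(\sqrt n)$.

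By~\eqref{eq:drift}, \eqref{eq:pi} and monotonicity, we have $\overline\zeta_i\leq-e_i/2+C/\sqrt n$ on the first set, and $\overline\zeta_i\geq e_i/2-C/\sqrt n$ on the second. With $\theta\asymp\delta a_n$, the right side of~\eqref{eq:mart} is $O(\delta\sqrt n+\delta\sum e_i)$. Hence $\sum e_i=O(\sqrt n+\delta\sum e_i)$, which gives the first two statements. The last one follows by taking for $F$ the indicator of triangles.
\end{proof}

\noindent\emph{Condition (R1).} Between two consecutive letters $\lu$ there are $O(\sqrt n)$ pops, hence $o(n)$ steps. By~\eqref{eq:drift} and Claim~\ref{claim:e}, $H$ varies there by $o(\sqrt n)$. So the convergence of $\hH$ implies (R1).

\medskip
\noindent\emph{Condition (R2).} Let $\nu$ be a subsequential limit of the measure with mass $1/n$ at the position of each letter $\lu$. Its $t$-marginal is Lebesgue measure, and it is carried by $\overline\Omega$. Pops and letters $\lu$ alternate at each level, and triangles are negligible. Hence the pops, the steps in mode $\uparrow$, and the steps in mode $\downarrow$ each have the same limit $\nu$.

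Fix $A>0$. By~\eqref{eq:pi} and monotonicity, $e_i\geq(A-o(1))/\sqrt n$ for the steps in mode $\uparrow$ above $\{\xi_2=A\}$, and for the steps in mode $\downarrow$ below $\{\xi_2=-A\}$. By Claim~\ref{claim:e} there are $O(n/A)$ such steps. Hence $\nu(\partial\Omega)=0$.

Consider a rectangle $[t,t']\times[y,y']\subset\Omega$, and a smooth function $\chi$ supported in $(y,y')$. On the corresponding time interval, Lemma~\ref{lem:tanaka} and Claim~\ref{claim:e} give, for each constant curve $x=O(\sqrt n)$,
\[
(1-\eps)\len(x)=\sum_{i:\,X_i<x}\overline\zeta_i+o(\sqrt n).
\]
We multiply by $\chi'(x/\sqrt n)/n$ and sum over $x$. The right side becomes $-n^{-1/2}\sum_i\chi(X_i/\sqrt n)\overline\zeta_i+o(1)$. By~\eqref{eq:drift} and~\eqref{eq:pi}, adding the two modes, we obtain in the limit
\[
\int\chi'\,d\nu=\int\chi\,\varphi_a'(\xi_2)\,d\nu,
\]
both integrals being over the rectangle. Thus $\partial_y\nu=-\varphi_a'(\xi_2)\nu$ as distributions. By~\eqref{eq:fg}, $\nu/f$ does not depend on $y$, and the $t$-marginal forces $\nu=f\,dt\,dy$.

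\medskip
\noindent\emph{Condition (R3).} For a line, $y_k-y_j$ is the sum of $\nabla H$ over $\cR(0,y)$. By~\eqref{eq:drift} and Claim~\ref{claim:e},
\[
\frac{y_k-y_j}{\sqrt n}=\frac1n\sum_{i\in\cR(0,y),\ \text{mode}\,\downarrow}\varphi_a'(\xi_1)+o(1).
\]
So rescaled lines are uniformly Lipschitz in $t$, up to $o(1)$. From any sequence of lines lying in a compact set we can thus extract one converging to a Lipschitz graph. The right side then converges to the integral of $\varphi_a'(\xi_1)f$ below this graph, which is $\int g\,dt$ by~\eqref{eq:fg}.

Next let $\rho>0$ be small and $0\leq s<\rho\sqrt n$. The set $\cR(y,y+s)$ has $O(\rho n)+o(n)$ steps, each with $\overline\zeta_i=O(1/\sqrt n)$. By Lemma~\ref{lem:tanaka}, $\len(y+s)=\len(y)+(O(\rho)+o(1))\sqrt n$. On the other hand, $\sum_s\len(y+s)$ counts the pops in a tube of thickness $\rho$ above the line, so it equals $n\big(\rho\int f\,dt+O(\rho^2)+o(1)\big)$. Letting $n\to\infty$ and then $\rho\to0$ gives the estimate on $\len(y)$. Since the sequence of lines was arbitrary, both estimates are uniform.

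\medskip
\noindent\emph{Condition (R4).} On a compact subset of $\Omega$ we have $V_i=O(\eps)$, while $\overline\zeta_i$ and $\overline{\nabla H}_i$ are $O(1/\sqrt n)$. Suppose that $\cR(y,y')$ has at most $A$ steps, all in this compact set. Taking $\theta\asymp\min(1,\delta L/\sqrt A)$ in~\eqref{eq:mart}, we see that the sums of $\zeta$ and of $\nabla H$ over $\cR(y,y')$ are $O(\mathrm{err}(A))$, where
\[
\mathrm{err}(A)=\delta\sqrt A+\delta^2L+A/\sqrt n.
\]
Taking $\theta=1$, we see that $O(\eps A+\delta^2L)$ of these steps create a triangle.

Let $r\in[r_0,c\sqrt n]$ be an integer. Consider a box $y\leq y'$ lying in $\cC$, with $\len(y)\leq2r$ and with height at most $r$ at some time $i_0$. Let $A=|\cR(y,y+3r)|$. By Lemma~\ref{lem:tanaka}, each curve $y+s$ with $0\leq s\leq3r$ has length $O(r+\mathrm{err}(A))$. The letters $\lu$ and $\lqq$ in $\cR(y,y+3r)$ number at most $\sum_s(2\len(y+s)+1)$. Therefore
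\[
A\leq Cr\big(r+\delta\sqrt A+A/\sqrt n\big)+C\eps A.
\]
For $c$ small this gives $A=O(r^2)$, so that $\mathrm{err}(A)=O((\delta+r/\sqrt n)r)$.

On any interval around $i_0$ where the height is at most $3r$, the steps of the box belong to $\cR(y,y+3r)$. The height therefore varies by $O(\mathrm{err}(A))$, which is at most $r$ for $c$ small. So it never reaches $3r$, and $\cR(y,y')\subset\cR(y,y+3r)$. Lemma~\ref{lem:tanaka} now gives the required bound on the defect, and the number of triangles is $O(\eps r^2)=O(\delta r^2/r_0)$.

It remains to consider a box with height at most $r$ at time $i_0$ and $\len(y')\leq r$. If $\len(y)>2r$, we restrict it to an interval containing $i_0$ on which $\len(y)=2r$. Its widths then differ by at least $r$, contradicting the previous case. So $\len(y)\leq2r$, and (R4) is proved.\qed

\subsection{The flat regime}\label{sec:infinite}

When $a=\infty$, regularity is forced by the number of triangles.

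\begin{lemma}
If $v_n/n\to\infty$, then for each $\rho>0$ we have $\PP_n(\Delta\geq(4+\rho)\sqrt n)\to0$.
\end{lemma}
\begin{proof}
The probability of a structure is proportional to $v^{-\Delta/2}$, so $\Delta$ is stochastically decreasing in $v$. It thus suffices to prove the statement for $v=b^2n$, where $b$ is a large constant depending on $\rho$.

A valid word is determined by the places and types of its letters $\lt,\lm,\ls,\lb$. For $\Delta\geq\sqrt n$, there are therefore at most $\binom{3n+4}{\Delta}4^\Delta\leq(C\sqrt n)^\Delta$ structures with $\Delta$ triangles, with $C$ absolute. Those with $\Delta\geq(4+\rho)\sqrt n$ contribute at most $2(C/b)^{(4+\rho)\sqrt n}$ to the sum of $v^{-\Delta/2}$ over all structures.

Since $P(w)\leq v^{-\Delta/2}$, the whole sum is at least $Z$. By Proposition~\ref{prop:lower} it is at least $\exp(-(b\,\cI_b+o(1))\sqrt n)$, where, with $\mu=b^2c_b$,
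\[
\cI_b=I_1+\mu I_2,\qquad I_k=\iint_{\RR^2}\frac{dp\,dq}{(\mu+\Phi(p)+\Phi(q))^k},\qquad I_2=b^{-2}.
\]
As $b\to\infty$ we have $\mu\to\infty$ and $I_k\sim(2\log\mu)^2\mu^{-k}$, the main contribution coming from $|p|,|q|\leq\log\mu$. Hence $b\sim\mu/(2\log\mu)$ and $b\,\cI_b\sim4\log b$. For large $b$ we get $b\,\cI_b<(4+\rho)\log(b/C)$, as required.
\end{proof}

We can thus choose $\mathcal G_n$ so that $\Delta\leq(4+o(1))\sqrt n$ on $\mathcal G_n$. Fix a sequence $w_n\in\mathcal G_n$. Let $n_1$ be the number of descents, and let $n_2$ be the number of letters $\ls$, which is also that of letters $\lm$. Then $\Delta=2n_1+2n_2$. A descent has at most $\max H\leq n_2+1$ pops, so that
\[
n+1\leq n_1\max H\leq n_1(n_2+1),\qquad n_1+n_2\leq(2+o(1))\sqrt n.
\]
It follows that $n_1$, $n_2$ and $\max H$ are all $(1+o(1))\sqrt n$. Moreover all but $o(\sqrt n)$ descents are \emph{long}, meaning that they have $(1-o(1))\sqrt n$ pops. The $k$th descent takes place at $t=k/\sqrt n+o(1)$. A long descent starts with $X$ and $H$ equal to $(1+o(1))\sqrt n$, and ends with $X=o(\sqrt n)$.

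Consequently, all but $o(\sqrt n)$ letters $\ls$ precede the first long descent, and all but $o(\sqrt n)$ letters $\lm$ follow the start of the last one. In between, $H$ and all lines vary by $o(\sqrt n)$. Consider a line or a constant curve lying in a compact subset of $\Omega=(0,1)^2$. Each long descent adds exactly one to its length, and each other descent adds at most one. This gives (R1), (R3) and the first half of (R2).

A site present just after the $k$th descent is joined to $W$ by at most $k$ blue edges, and to $E$ by at most $n_1-k$. It is joined to $S$ and $N$ along the front. This gives the second half of (R2).

Finally, there is $\delta\to0$ with $\delta\geq n^{-1/4}$ such that, in any given compact subset of $\Omega$ and for large $n$, at most $\delta^2\sqrt n$ steps create a triangle. With $r_0=\lceil\delta\sqrt n\rceil$, Condition (R4) follows from Lemma~\ref{lem:tanaka}. This completes the proof of Proposition~\ref{prop:prob}, and of Theorem~\ref{theo:main}.\qed

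\section{Conclusion and open questions}

For weights $v\geq(\log n)^{200}$, the interpolation proposed in~\cite{FNS} passes through the round sphere, and it reaches the flat lattice through the surfaces $\Sigma_a$ at $v$ of order $n$. Several questions remain.
\begin{itemize}
\item We have not tried to optimize the exponent $200$. How fast must $v_n$ grow for $\sqrt n$ to be the right scale? Is the limit still the round sphere for every $v_n\to\infty$ with $v_n=o(n)$, after a suitable normalization?
\item For $a=0$, are the fluctuations of the conformal factor of order $v^{-1/4}$ and Gaussian, as the semiclassical expansion of Liouville theory suggests? What replaces them for $0<a<\infty$?
\item Does the simple random walk on $M_n$ converge to Brownian motion on the round sphere when $a=0$?
\item Does Theorem~\ref{theo:main} have an analog for uniform transversal structures with a prescribed number of triangles?
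\item Do similar models in higher genus converge to flat tori and to hyperbolic surfaces, and with which law on moduli space?
\end{itemize}

\end{document}
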